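\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\one}{\mathbf{1}}

\title{The Price of Universal Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A network is \emph{universal} if it can emulate every network of a given cost.
It pays for this ability with a \emph{blowup} $B$ in cost and a \emph{slowdown}
$S$ in time. A central question of VLSI theory, going back to the introduction of
fat-trees, is how small the two can simultaneously be. It is shown that every
network that is universal for area $A$ has $S=\Omega(\log A/\log(B\log A))$, even
if it may replicate work at will. The bound is tight for all blowups from
$\log^{\epsilon}A$ to $A$, and within a factor $O(\log\log A)$ for smaller ones.
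The same lower bound holds for volume. When cost is the number $n$ of processors,
the optimal slowdown is shown to be $\Theta(\log n/\log B)$ for all
$2\le B\le n$, where the previous lower bound was $\Omega((\log n)/B)$. Under each
measure, constant slowdown therefore requires polynomial blowup. This conclusion
persists when the emulation may encode its messages arbitrarily, provided that it
treats the emulated processors as black boxes.
\end{abstract}

\section{Introduction}\label{sec:intro}

Parallel software is hard to port because the cost of communication changes from
one interconnection to the next. Bilardi, Pietracaprina, Pucci, Scquizzato and
Silvestri~\cite{BPPSS} respond on the side of algorithms. Their
\emph{network-oblivious} algorithms mention no machine parameter and yet, for
several problems, are optimal across a wide family of hierarchical machines. They
also point out that the difficulty might instead be removed on the side of
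hardware. If one network ran every computation about as fast as any other network
of about the same cost, algorithms could be designed for that network alone. They
observe that the available theory gives no sign of such a convergence. It does not
rule it out, either. The purpose of this paper is to determine how good a
\emph{universal} network can be.

The quality of a universal network, the \emph{host}, is described by two ratios.
The blowup $B$ compares its cost with that of the networks it emulates, the
\emph{guests}. The slowdown $S$ compares the running times. The question has been
studied for two kinds of cost.

The first is the number of processors. For bounded-degree guests with $n$
processors, Galil and Paul~\cite{GP} obtained $B=O(1)$ and $S=O(\log n)$. Meyer auf
der Heide~\cite{MadH86} showed that \emph{redundant} computation, in which many
host processors repeat the work of one guest processor, gives $S=O(1)$ with
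$B=O(n^{\epsilon})$. He had earlier proved $BS=\Omega(\log n/\log\log n)$ for a
restricted class of emulations~\cite{MadH83}. Meyer auf der Heide, Storch and
Wanka~\cite{MSW} strengthened this to $BS=\Omega(\log n)$ for general redundant
emulations. The blowup needed for constant slowdown was thus left between $\log n$
and $n^{\epsilon}$.

The second kind of cost is the area or volume of a layout, which charges for wires
as well as processors. Leiserson~\cite{Lei85} introduced fat-trees and proved them
universal up to polylogarithmic factors. For guests of area $A$, Bay and
Bilardi~\cite{BB} achieved $B=O(1)$ and $S=O(\log A)$. Kaklamanis, Krizanc and
Rao~\cite{KKR} obtained sublogarithmic slowdown for restricted classes of guests.
Bhatt, Bilardi and Pucci~\cite{BBP}, who single out the inherent tradeoffs of
universal circuits as a central question of the field, achieved $S=O(1/\epsilon)$
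with $B=O(A^{\epsilon})$ for $4\log\log A/\log A\le\epsilon\le1$. The closest lower
bound is due to Bilardi, Chaudhuri, Dubhashi and Mehlhorn~\cite{BCDM}. It shows
that, at constant blowup, \emph{embedding} some guest requires congestion or
dilation $\Omega(\sqrt{\log A/\log\log A})$. It does not apply to redundant
emulations, and it never forces more than logarithmic blowup. To our knowledge,
even a host with $B=O(1)$ and $S=O(1)$ had not been excluded.

The main contribution of this paper is a tradeoff theorem which shows that the
known constructions are essentially the best possible. For area, and likewise for
volume, it gives
\[
S=\Omega\left(\frac{\log A}{\log(B\log A)}\right).
\]
Hence the tradeoff of~\cite{BBP} is optimal over its entire range, and the slowdown
of~\cite{BB} is optimal to within a factor $O(\log\log A)$. For the number of
processors, a refinement of the argument determines the optimal slowdown,
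\[
S=\Theta\left(\frac{\log n}{\log B}\right)\qquad\text{for all }2\le B\le n .
\]
These bounds concern emulations that may copy, store and recompute values freely,
but move them as indivisible items. Coding has recently been shown to beat some
classical bounds of this type~\cite{LLL}. We therefore also consider hosts that
send arbitrary functions of what they know, and prove that they too need
polynomial blowup to achieve constant slowdown.

As in~\cite{MadH83,MSW}, our proofs ultimately count the guests that one host can
emulate quickly. The new ingredients are a way of describing a guest from a sparse
random sample of the emulation, and a proof that redundancy cannot keep typical
chains of dependencies inside small regions of the host.

Section~\ref{sec:framework} defines the models, and Section~\ref{sec:tradeoff}
proves the tradeoff theorem. Section~\ref{sec:costs} derives the bounds for area,
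volume and number of processors. Section~\ref{sec:coding} treats coded emulations,
and Section~\ref{sec:conclusions} discusses what remains open.

\section{The Framework}\label{sec:framework}

A network is an undirected graph. We speak of the \emph{vertices} of a guest $G$
and of the \emph{nodes} of a host $H$. Guests have degree at most 4, and hosts have
degree at most a fixed constant $\Delta\ge4$. Logarithms are to base 2.

We use the customary pebble model of redundant emulation (see~\cite{KLMRRS,MSW}).
The \emph{pebble} $(v,t)$ stands for the state of vertex $v$ after $t$ steps, and
$t$ is its \emph{level}. For $t\ge1$, its \emph{predecessors} are the pebbles
$(u,t-1)$ with $u$ equal or adjacent to $v$, and it is a \emph{successor} of each
of them.

\begin{definition}\label{def:emulation}
An \emph{emulation} of $T$ steps of $G$ on $H$ is a sequence of $T'$ host steps.
Initially, every node holds all pebbles of level $0$. In one step, each node may
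\emph{generate} one pebble whose predecessors it holds, and may \emph{transmit}
along each incident edge a copy of one pebble that it holds. A node holds a pebble
from the step after it generates or receives it. Every pebble of level $T$ must be
generated. The \emph{slowdown} is $S=T'/T$.
\end{definition}

Clearly $S\ge1$. Nodes have unbounded memory, the schedule is chosen off-line with
full knowledge of $G$, and the assignment of work to nodes may change over time.
These liberties only strengthen a lower bound.

\begin{definition}
A host is \emph{universal with slowdown $S$} for a class of guests if, for every
guest in the class and all large $T$, it emulates $T$ steps of that guest with
slowdown at most $S$.
\end{definition}

A \emph{layout} maps a network into a square or cubic grid of side $N$, sending
nodes to distinct grid points and edges to edge-disjoint paths~\cite{Thompson}. Its
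\emph{area} is $N^2$, or its \emph{volume} is $N^3$. We take $N$ to be a power of
two, which affects only constant factors.\footnote{The restriction to squares is
also harmless, since a rectangular layout can be folded into a square of
proportional area~\cite{Lei80}.} Every $n$-vertex graph of degree at most 4 has a
layout of area $O(n^2)$, and one in a cube of side $O(\sqrt n)$~\cite{Valiant,ESW}.
As in~\cite{BB,BBP}, a wire is traversed in one step, in the guest and in the host
alike.

The lower bound uses only one property of layouts. It is a form of the
decomposition trees of~\cite{BL,Lei85}, and its nested clusters resemble those of
the D-BSP model used in~\cite{BPPSS}.

\begin{definition}\label{def:decomposable}
Let $1<\alpha\le2$. A host is \emph{$(F,\alpha)$-decomposable} if, for some $h$
with $\alpha^h\le F$ and each $0\le i\le h$, its nodes are partitioned into
\emph{$i$-clusters} so that: there is one $0$-cluster; for $i<h$, each $i$-cluster
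is a union of at most two $(i+1)$-clusters; each $h$-cluster is a single node; and
the number $e(Q)$ of edges leaving an $i$-cluster $Q$ is at most $F\alpha^{-i}$.
\end{definition}

\begin{lemma}\label{lem:layout}
A host of area $N^2$ is $(6N,2^{1/2})$-decomposable. A host of volume $N^3$ is
$(24N^2,2^{2/3})$-decomposable.
\end{lemma}

\begin{proof}
In dimension $d$, halve the grid along the coordinates in cyclic order,
$h=d\log N$ times. After $i$ halvings, each box has sides at most
$N2^{-\lfloor i/d\rfloor}$. Host edges leaving a box use distinct grid edges on its
boundary, of which there are at most $2d(N2^{-\lfloor i/d\rfloor})^{d-1}$.
\end{proof}

\section{Tradeoff Theorem for Decomposable Hosts}\label{sec:tradeoff}

This section proves that a $(\beta n,\alpha)$-decomposable host has
$S\log(\beta S)=\Omega(\log n)$ on some guest with $n$ vertices.

The guest is a fixed expander together with a random perfect matching, which takes
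$\Theta(n\log n)$ bits to describe. In a fast emulation, matched vertices have
copies that are close in the host, so the placement of the copies reveals much of
the matching. The copies are too numerous to be listed. We list only a sample of
them, and use expansion to show that a sampled copy is reached after tracing back a
few steps of the guest.

Two difficulties arise. First, an emulation need not advance at a uniform pace, so
a suitable moment must be chosen. Second, a host of area $n^2$ may keep $n$ copies
of each vertex, and then a uniform sample is far too sparse. We will sample only
the transmissions between clusters, and must show that these cannot be avoided.

Throughout, $n$ is even and sufficiently large, and constants depend only on
$\Delta$ and $\alpha$. The host has at most $n^{\gamma}$ nodes, where
$\gamma=2/\log\alpha$. For a $(\beta n,\alpha)$-decomposable host with $\beta\le n$
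this is automatic, because $h\le\gamma\log n$. The decomposition itself is not used
before Inequality~\eqref{eq:import}.

Fix a 3-regular graph $G_0$, on a set $V$ of $n$ vertices, whose second largest
adjacency eigenvalue is at most $2.9$. Such graphs exist for all large even
$n$~\cite{Friedman}. In a \emph{random walk}, each step stays put or moves to one
of the three neighbors in $G_0$, each with probability $1/4$. The transition matrix
$P$ is symmetric, so it preserves the mean of a function on $V$. Its nontrivial
eigenvalues have modulus at most $\lambda=0.975$. Writing $\mu(X)=|X|/n$, we thus
have $\|P^j\one_X-\mu(X)\|_2\le\lambda^j\sqrt{|X|}$. This gives the following
facts, the third being a consequence of the first.
\begin{itemize}
\item[(E1)] The mean of $|P^j\one_X-\mu(X)|$ is at most $\lambda^j$.
\item[(E2)] For $j\le\log n$, every entry of $P^j$ is at most
$1/n+\lambda^j\le2\lambda^j$.
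\item[(E3)] If $X$ and $Y$ are at distance more than $j$, then
$\mu(X)\mu(Y)\le\lambda^j$.
\end{itemize}
Distances between vertices are always measured in $G_0$, and distances between
nodes in $H$.

We first choose the matching. Put
\[
D=\frac{\log n}{4\log(16(\Delta+1))},\qquad \eta=\frac1{80(\gamma+2)} .
\]
A \emph{landmark set} is a set $\Lambda$ of at most $\eta n$ pairs (node, vertex)
in which no node occurs more than $n^{1/4}$ times. It \emph{covers} a pair of
vertices $\{u,v\}$ if it contains pairs $(x,u')$ and $(y,v')$ such that the
distances from $u$ to $u'$, from $x$ to $y$, and from $v'$ to $v$ are all at most
$D$.

\begin{lemma}\label{lem:landmarks}
There is a perfect matching $\pi$ on $V$ such that every landmark set covers fewer
than $n/16$ pairs of $\pi$.
\end{lemma}

\begin{proof}
Choosing in turn $(x,u')$, $y$, $v'$, $u$ and $v$, we see that a landmark set
covers at most $n(\Delta+1)^Dn^{1/4}4^D4^D=n^{3/2}$ pairs. Let
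$\ell=\lceil n/16\rceil$. A uniformly random perfect matching contains $\ell$ given
disjoint pairs with probability $\prod_{i=1}^{\ell}(n-2i+1)^{-1}\le(2/n)^{\ell}$.
Hence it contains $\ell$ pairs covered by a given landmark set with probability at
most
\[
\left(\frac{en^{3/2}}{\ell}\cdot\frac2n\right)^{\ell}
\le\left(\frac{32e}{\sqrt n}\right)^{n/16}\le n^{-n/40}.
\]
There are at most $(n^{\gamma+1}+1)^{\eta n}\le n^{n/80}$ landmark sets, and a
union bound completes the proof.
\end{proof}

From now on the guest is $G=G_0\cup\pi$. Fix an emulation of $T\ge C\log n$ steps
of $G$ with slowdown $S$, where $C$ is a large constant. An \emph{event} is a
generation or a transmission. Its \emph{site} is the generating or sending node,
and its vertex is the vertex of its pebble.

Let $\theta_0=0$ and, for $t\ge1$, let $\theta_t$ be the first step by whose end at
least $n/2$ distinct pebbles of level $t$ have been generated. Choose
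$t^\star\in\{0,\dots,T\}$ to minimize $\theta_t-2St$, and put
$\theta^\star=\theta_{t^\star}$. Comparison with $t=T$ gives $-2St^\star\le-ST$, so
$t^\star\ge T/2$. Comparison with smaller values of $t$ gives
\begin{equation}\label{eq:pace}
\theta^\star-\theta_t\le2S(t^\star-t)\qquad(0\le t\le t^\star).
\end{equation}
\emph{We discard all events after step $\theta^\star$.} The \emph{age} of an event
at step $\theta$ is $\theta^\star-\theta$. The \emph{depth} of a pebble of level
$t$, and of any event involving it, is $t^\star-1-t$. We shall need the next lemma
only for $i+j=O(\log n)$, and we take $C$ large enough for its hypothesis to hold.

\begin{lemma}\label{lem:timing}
Let $i\ge1$, $j\ge0$ and $i+j<t^\star$. At most $2\lambda^in$ pebbles of depth $j$
occur in events of age at least $4S(i+j)$.
\end{lemma}

\begin{proof}
Let $X$ be the set of vertices of these pebbles, and let $t=t^\star-1-j-i$. The
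pebbles have level $t+i$. Since $2S(i+j+1)\le4S(i+j)$,
Inequality~\eqref{eq:pace} shows that they are generated by step $\theta_t$. If
$t=0$, then $X$ is empty. Otherwise, for every $u$ within distance $i$ of $X$, the
pebble $(u,t)$ is generated strictly before step $\theta_t$. There are fewer than
$n/2$ such vertices $u$, so (E3) gives $\mu(X)\le2\lambda^i$.
\end{proof}

A node \emph{uses} a pebble if it generates one of its successors. An event is
\emph{close} to a pair $(z,u)$ if its site is within distance $D/2$ of the node $z$
and its vertex is within distance $D$ of $u$. All our lower bounds are obtained by
contradicting the following lemma.

\begin{lemma}\label{lem:weights}
Give the events of age less than $n^{1/5}$ nonnegative weights with total at most
$\eta n/6$, and give all other events weight $0$. Then more than $n/8$ vertices $u$
have the following property: for some node $z$ that uses the depth-$0$ pebble of
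$u$, the events close to $(z,u)$ have total weight less than $1$.
\end{lemma}

\begin{proof}
Suppose that at most $n/8$ vertices have the property. For at least $n/2$ vertices
$v$, some node $z_v$ generates $(v,t^\star)$. This node uses the depth-0 pebbles of
both $v$ and its mate $\pi(v)$. For at least $n/4$ of these vertices $v$, neither
$v$ nor $\pi(v)$ has the property. Among them choose a set $V'$ of at least $n/8$
vertices lying in distinct pairs of $\pi$.

Sample each event of weight $\omega$ independently with probability
$\min\{1,3\omega\}$. Let $\Lambda$ consist of the pairs (site, vertex) of the
sampled events. A node occurs in $\Lambda$ at most
$(\Delta+1)\lceil n^{1/5}\rceil\le n^{1/4}$ times. By Markov's inequality,
$\Lambda$ is therefore a landmark set with probability at least $1/2$.

A set of events of weight at least 1 is missed with probability at most $e^{-3}$.
So, for $v\in V'$, with probability at least $1-2e^{-3}>0.9$ the sample contains an
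event close to $(z_v,v)$ and an event close to $(z_v,\pi(v))$. In that case
$\Lambda$ covers $\{v,\pi(v)\}$. With probability at least $0.8$ this happens for
at least half of $V'$. Some outcome is thus a landmark set covering at least $n/16$
pairs of $\pi$, against Lemma~\ref{lem:landmarks}.
\end{proof}

We turn to the clusters. Let $\delta=1/80$, and fix positive integers $b$ and $a$
such that
\[
\lambda^b\le\delta/4,\qquad 2\lambda^a\,b\,4^b\le\delta/2 .
\]
A pebble of depth $j$ is \emph{stale} if it occurs in an event of age at least
$4S(j+a)$. By Lemma~\ref{lem:timing}, each depth has at most
$2\lambda^an\le\delta n/2$ stale pebbles.

Let $X_j(Q)$ be the set of vertices whose depth-$j$ pebble is generated in the
cluster $Q$. We say that $Q$ \emph{imports} a pebble if some node of $Q$ uses it
and no node of $Q$ generates it. An imported pebble of depth between 0 and $j$ that
is not stale must enter $Q$ during the last $\lceil4S(j+a)\rceil\le5S(j+a)$ steps.
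The number $I_j(Q)$ of such pebbles therefore satisfies
\begin{equation}\label{eq:import}
I_j(Q)\le10\,S(j+a)\,e(Q),
\end{equation}
with a factor of two to spare for Section~\ref{sec:coding}.

A cluster with few outgoing edges could still avoid communication by emulating the
whole guest on its own. The next lemma excludes this: one half of the cluster would
have to do nearly the same, and so on down to a single node.

\begin{lemma}\label{lem:clusters}
Let $H$ be $(\beta n,\alpha)$-decomposable with $2\le\beta\le n$, let $S\le\log n$,
and let $1\le k\le\log n$. The nodes can be partitioned into
$R\le(\beta Sk)^{\kappa}$ clusters, where $\kappa$ is a constant, so that
$|X_j(Q)|<\delta n$ for each of these clusters $Q$ and each $0\le j\le2k$.
\end{lemma}

\begin{proof}
Since $\alpha>1$, there is a constant $0<\epsilon<1$ with
$10\epsilon(2+sb+a)\alpha^{-s}4^b\le\delta/2$ for all $s\ge0$. Let $i\le h$ be the
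least index with $\alpha^i\ge\beta Sk/\epsilon$, or let $i=h$ if there is none. We
take the partition into $i$-clusters. It has at most
$2^i\le2(\beta Sk/\epsilon)^{1/\log\alpha}$ members, which is at most
$(\beta Sk)^\kappa$ for a suitable constant $\kappa$.

Fix $j\le2k$, and call an $(i+s)$-cluster $Q$ \emph{rich} if
$|X_{j+sb}(Q)|\ge\delta n$. We must show that no $i$-cluster is rich. No
$h$-cluster is rich, since its single node would generate $\delta n/2$ non-stale
pebbles within $5S(2k+hb+a)=O(\log^2n)$ steps. It now suffices to show that, for
$1\le s\le h-i$, a rich $(i+s-1)$-cluster contains a rich $(i+s)$-cluster.

Put $j'=j+(s-1)b$. A rich $(i+s-1)$-cluster contains an $(i+s)$-cluster $Q$ with
$|X_{j'}(Q)|\ge\delta n/2$. By (E3), at least $n/2$ vertices $u$ lie within
distance $b$ of $X_{j'}(Q)$. For such a $u$, take a walk $w_0,\dots,w_b=u$ with
$w_0\in X_{j'}(Q)$. If $u\notin X_{j'+b}(Q)$, there is a first $r\ge1$ with
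$w_r\notin X_{j'+r}(Q)$. Then $Q$ imports the depth-$(j'+r)$ pebble of $w_r$, and
we charge $u$ to that pebble.

Each pebble is charged at most $4^b$ times. At most $2\lambda^abn$ of the charged
pebbles are stale. By \eqref{eq:import}, the others number at most
\[
10S(2k+sb+a)\,\beta n\,\alpha^{-i-s}\le10\epsilon(2+sb+a)\alpha^{-s}n .
\]
So at most $\delta n$ vertices are charged, and
$|X_{j'+b}(Q)|\ge n/2-\delta n\ge\delta n$.
\end{proof}

The last tool is a way of tracing dependencies backward. For each generation and
each predecessor of positive level, fix an earlier generation of that predecessor
and a sequence of transmissions that delivered it. Let $z$ use the depth-0 pebble
of $u$, and fix a generation at $z$ that witnesses this. A walk $u=w_0,w_1,\dots$
then defines a \emph{chain} of events, listed backward in time. The chain begins
with the transmissions that brought the depth-0 pebble of $w_0$ to $z$, and the
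generation $g_0$ of that pebble. It continues with the transmissions that brought
the depth-1 pebble of $w_1$ to the site of $g_0$, the generation $g_1$ of that
pebble, and so on. Chains have three properties.
\begin{itemize}
\item[(C1)] Given $z$, the chain up to $g_j$ depends only on $w_0,\dots,w_j$.
\item[(C2)] Ages increase strictly along the chain. Its $r$-th event has age at
least $r$ and has its site within distance $r$ of $z$.
\item[(C3)] For a random walk, a given event of depth $j\le\log n$ lies on the
chain with probability at most $2\lambda^j$.
\end{itemize}
The first two are immediate. The third follows from (E2), since $w_j$ must be the
vertex of the event.

\begin{theorem}[Tradeoff theorem]\label{thm:tradeoff}
For every $\Delta$ and $\alpha$ there are constants $c,C>0$ such that the following
holds for all large even $n$ and all $\beta\ge2$. For every
$(\beta n,\alpha)$-decomposable host $H$ of degree at most $\Delta$, there is a
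guest $G$ with $n$ vertices and degree at most $4$ such that every emulation of at
least $C\log n$ steps of $G$ on $H$ has a slowdown $S$ satisfying
\[
S\log(\beta S)\ge c\log n .
\]
\end{theorem}

\begin{proof}
The claim is trivial if $\beta>n$. Otherwise take $G$ as above, and suppose that
$S\log(\beta S)<c\log n$. Let
\[
k=\lceil K\log(\beta S)\rceil,\qquad W=4S(2k+a),
\]
where $K$ is a large constant. Given $K$, we take $c$ so small that $W\le D/2$.
Apply Lemma~\ref{lem:clusters}. Since $\beta S\le2^{k/K}$, we have
\begin{equation}\label{eq:small}
R\beta W=O\big(k^{\kappa+1}2^{(\kappa+1)k/K}\big).
\end{equation}
As $k\ge K$, we can therefore make $\lambda^kR\beta W$ smaller than any given
constant by the choice of $K$.

Call a transmission a \emph{crossing} if it has age less than $W$ and passes
between two clusters of the partition. At most $R\beta n$ edges join different
clusters, so there are at most $4R\beta Wn$ crossings. Give each crossing weight
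$4\lambda^k$, and all other events weight 0. For large $K$, the total weight is at
most $\eta n/6$.

For a cluster $Q$ of the partition, let $Z_Q$ consist of $X_{2k}(Q)$ and the
vertices whose depth-$2k$ pebble is stale. Then $\mu(Z_Q)\le2\delta$. Define
\[
f=\max_Q P^k\one_{Z_Q}\le2\delta+\sum_Q\big|P^k\one_{Z_Q}-\mu(Z_Q)\big| .
\]
By (E1), the mean of $f$ is at most $2\delta+R\lambda^k\le3\delta$, and so is the
mean of $P^kf$. Hence $(P^kf)(u)\le1/2$ for all but at most $6\delta n<n/8$
vertices $u$.

Take such a $u$ and \emph{any} node $z$ that uses its depth-0 pebble. Consider the
chain of a random walk $w_0,\dots,w_{2k}$ from $u$. By (C1), the vertices
$w_0,\dots,w_k$ determine the cluster $Q$ in which $g_k$ takes place. Conditioned
on them, $w_{2k}\in Z_Q$ with probability at most $f(w_k)$. So, with probability at
least $1-(P^kf)(u)\ge1/2$, the generation $g_{2k}$ takes place outside $Q$ and has
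age less than $W$. The chain then contains a crossing of depth between $k$ and
$2k$. This crossing is close to $(z,u)$, by (C2) and because $2k\le W\le D/2$.

By (C3), each such crossing lies on the chain with probability at most
$2\lambda^k$. Thus at least $\lambda^{-k}/4$ distinct crossings are close to
$(z,u)$, and their total weight is at least 1. This contradicts
Lemma~\ref{lem:weights}.
\end{proof}

The hard guests are not exceptional. For a given host, the proof of
Lemma~\ref{lem:landmarks} shows that all but a fraction $n^{-n/80}$ of the
matchings will do. Nor does the difficulty come from routing on-line. In the
terminology of~\cite{BPPSS} the guest runs a static algorithm, and it repeats one
communication pattern at every step.

\section{Tradeoffs for Key Cost Measures}\label{sec:costs}

We now specialize to area and volume (Subsection~\ref{sec:area}) and to the number
of processors (Subsection~\ref{sec:size}). The upper bounds follow the ideas
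of~\cite{MadH86,BB,BBP}, and we claim no novelty for them. We include short proofs
so that both sides of each tradeoff are established in one model. The designs
of~\cite{BB,BBP} also account for the area of memory and control.

\subsection{A Generic Construction}

Let $M$ be a bounded-degree network with a set of distinguished nodes, called
\emph{terminals}, and let $k\ge1$. The host $M[k]$ has, for each terminal, a
complete 6-ary tree whose nodes are named by the words of length at most $k$ over
$\{0,\dots,5\}$. For each word $x$ of length $k$ it also has a copy $M_x$ of $M$.
Each terminal of $M_x$ is identified with leaf $x$ of the corresponding tree. Nodes
of degree greater than 4 can be replaced by paths of constant length, at the cost
of constant factors.

\begin{lemma}\label{lem:construction}
Let the vertices of a guest $G$ be assigned to distinct terminals. Suppose that $M$
can route, in $\rho$ steps, every permutation of the vertices that is a product of
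$k$ matchings of $G$, where a matching acts by swapping the ends of its edges. Then
$M[k]$ emulates any $T\ge k$ steps of $G$ with slowdown $O(1+\rho/k)$.
\end{lemma}

\begin{proof}
By Vizing's theorem, the edges of $G$ split into five matchings
$\sigma_1,\dots,\sigma_5$. Let $\sigma_0$ be the identity, which is the empty
matching. For a word $x=x_1\cdots x_j$, put
$\sigma_x=\sigma_{x_j}\circ\dots\circ\sigma_{x_1}$.

Suppose that the root of the tree of each vertex $v$ holds $(v,t)$. The root sends
this pebble to its leaves. Each $M_x$ then routes $\sigma_x^{-1}$, after which leaf
$x$ of the tree of $v$ holds $(\sigma_x(v),t)$. For $j=k-1,\dots,0$, each node $x$
of length $j$ in that tree collects the pebbles of its children and generates
$(\sigma_x(v),t+k-j)$. After $\rho+O(k)$ steps in all, the root holds $(v,t+k)$.
\end{proof}

\subsection{Area and Volume}\label{sec:area}

\begin{theorem}\label{thm:area}
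Let $2\le B\le A$. A host of area at most $BA$ that is universal for the guests of
area $A$ has slowdown
\[
S=\Omega\left(\frac{\log A}{\log(B\log A)}\right).
\]
The same holds with volume in place of area. Conversely, if $B$ exceeds an absolute
constant, some host of area at most $BA$ is universal for the guests of area $A$
with slowdown $O(\log A/\log B)$.
\end{theorem}

\begin{proof}
Choose an even $n=\Theta(\sqrt A)$ such that every $n$-vertex guest fits in area
$A$. By Lemma~\ref{lem:layout}, Theorem~\ref{thm:tradeoff} applies with
$\beta=O(\sqrt B)$. Either $S\ge\log A$, or $\log(\beta S)=O(\log(B\log A))$, and
the lower bound follows in both cases. For volume, take $n=\Theta(A^{2/3})$ and
$\beta=O(B^{2/3})$.

For the converse, let $A=4^{\nu}$ and $1\le k\le\nu$. Let $q$ be the power of two
with $\nu/k\le q<2\nu/k$, and put $d_i=\max\{1,2^i/q\}$. We use the following
fat-tree $M$. For each dyadic square $Q$ of side $2^i$ in the guest's grid, $M$ has
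nodes $(Q,r)$ with $0\le r<d_i$. Such a node is joined to the nodes $(Q',r')$ of
the parent square with $r'\equiv r\pmod{d_i}$. The terminals are the nodes of the
unit squares, and each guest vertex is assigned to the terminal of its grid point.

At most $4\cdot2^i$ guest edges leave a square $Q$ of side $2^i$. A product of $k$
matchings therefore moves at most $8k2^i$ vertices into or out of $Q$. To route it,
let each packet choose a uniformly random $r<d_\nu$. The packet climbs through
nodes $(Q,r\bmod d_i)$ to the smallest square containing its source and
destination, and descends in the same way. The expected load of an edge between a
square of side $2^i$ and its parent is at most $8k2^i/d_{i+1}\le8kq\le16\nu$. There
are $O(4^\nu)$ edges, so by a Chernoff bound some choice makes all loads $O(\nu)$.
Leighton, Maggs and Rao~\cite{LMR} show that packets on simple paths can be
scheduled in time proportional to the maximum load plus the maximum length. Thus
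$\rho=O(\nu)$, and $M[k]$ has slowdown $O(\nu/k)$.

A node or an edge can be added to a layout by inserting $O(1)$ rows and
columns~\cite{Lei80}. Hence the part of $M[k]$ that belongs to a square of side
$2^i$ and its subsquares has a layout of side $s_i$, where $s_0=O(6^k)$ and
$s_i\le2s_{i-1}+O(6^kd_i)$. This gives
\[
s_\nu=O\Big(2^\nu6^k\sum_{i=0}^{\nu}d_i2^{-i}\Big)=O(2^\nu k6^k).
\]
The blowup is $O(k^236^k)$, which is at most $B$ for a suitable $k=\Theta(\log B)$.
\end{proof}

\begin{corollary}
For every fixed $\epsilon>0$ and $\log^{\epsilon}A\le B\le A$, the optimal slowdown
of an area-universal host with blowup $B$ is $\Theta(\log A/\log B)$. Constant
slowdown is attainable if and only if $B=A^{\Omega(1)}$. Every host with
polylogarithmic blowup has slowdown $\Omega(\log A/\log\log A)$.
\end{corollary}

\subsection{Number of Processors}\label{sec:size}

When the host has only $Bn$ nodes, all events can be given positive weight. Letting
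the weight decay with age removes the factor $S$ from inside the logarithm, and
makes the bound tight down to constant blowup.

\begin{theorem}\label{thm:size}
Let $n$ be even and $2\le B\le n$. Among the hosts with at most $Bn$ nodes that are
universal for the $n$-vertex guests, the optimal slowdown is
$\Theta(\log n/\log B)$.
\end{theorem}

\begin{proof}
Let $M$ be the shuffle-exchange network on $2^{\lceil\log n\rceil}<2n$ nodes. It
routes any permutation off-line in $O(\log n)$ steps~\cite{Leighton}. By routing
five matchings per guest step, $M$ itself achieves slowdown $O(\log n)$, which
suffices for bounded $B$. For larger $B$, apply Lemma~\ref{lem:construction} with
$k=\Theta(\log B)$, noting that $M[k]$ has $O(6^kn)$ nodes.

For the lower bound, use the guest and the notation of Section~\ref{sec:tradeoff}
with $\gamma=2$, and suppose that $S\log B<c\log n$. Put $k_0=\lceil K\log B\rceil$
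and $k=\lceil K\log(BS)\rceil$, where $K$ is a large constant. Given $K$, take $c$
so small that $10Sk_0\le D/2$ and $k\le D$.

Let $\xi=\eta/(12(\Delta+1))$, and give each event of age $x<n^{1/5}$ the weight
\[
\frac{\xi S}{B(S+x)^2}.
\]
Each step has at most $(\Delta+1)Bn$ events, and $\sum_{x\ge0}S/(S+x)^2\le2$. So
the total weight is at most $\eta n/6$.

Call a walk $w_0,\dots,w_k$ \emph{fresh} if, for each $k_0\le j\le k$, the
depth-$j$ pebble of $w_j$ occurs only in events of age less than $8Sj$. By
Lemma~\ref{lem:timing} with $i=j$, a random walk from a uniformly random vertex
fails to be fresh with probability at most $\sum_{j\ge k_0}2\lambda^j\le1/32$.
Hence, for all but at most $n/8$ vertices $u$, a random walk from $u$ is fresh with
probability at least $3/4$. By Lemma~\ref{lem:weights}, for one such $u$ and some
node $z$ using its depth-0 pebble, the events close to $(z,u)$ have total weight
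less than 1.

\emph{Mark} an event if it is close to $(z,u)$, has depth $j\in[k_0,k]$, and has
age less than $8Sj$. A marked event of depth $j$ weighs at least $\xi/(81BSj^2)$.
By (C3), the expected number of marked events of depth $j$ on the chain of a random
walk is therefore at most
\[
m_j=162\,\xi^{-1}BSj^2\lambda^j .
\]
Since $B\le2^{k_0/K}$ and $BS\le2^{k/K}$, for large $K$ we have
$\sum_{j\ge k_0}m_j\le S/4$ and $m_k\le1/4$. By Markov's inequality, there is a
fresh walk whose chain has at most $S$ marked events and no marked event of depth
$k$.

On this chain, $g_k$ is not close to $(z,u)$, since otherwise it would be marked.
Consider the first event of the chain that is not close. Each event before it is
marked or has depth less than $k_0$. Events of the latter kind precede $g_{k_0}$,
so by (C2) and freshness there are fewer than $8Sk_0$ of them. The position of the
event under consideration is thus at most $8Sk_0+S+1\le D/2$. By (C2), and because
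$k\le D$, that event is close to $(z,u)$. This is a contradiction.
\end{proof}

\section{Extension to Coded Emulations}\label{sec:coding}

Definition~\ref{def:emulation} requires each message to be a copy of a pebble. We
now drop this requirement, and assume only that the host accesses the operations of
the guest as black boxes.

Let $\Sigma$ be a finite alphabet containing a symbol 0. An \emph{instance} assigns
to each pebble $p$ of level $1,\dots,T$ a function $f_p$ with values in $\Sigma$
and one argument in $\Sigma$ for each predecessor. Pebbles of level 0 have value 0.
The value of any other pebble $p$ is obtained by applying $f_p$ to the values of
its predecessors, which we call its \emph{true arguments}.

\begin{definition}
A \emph{coded emulation} of $T$ steps of $G$ on $H$ is a deterministic program that
runs for $T'=ST$ steps. In each step, every node sends one symbol along each
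incident edge and calls one function $f_p$ on arguments of its choice. These
actions are arbitrary functions of the symbols and answers that the node obtained
in earlier steps. At the end, designated nodes output the values of level $T$. The
program may depend on $G$ and $T$, and must be correct for every instance.
\end{definition}

For a host with $m$ nodes, put $L=nTmT'$. We assume $|\Sigma|\ge L^4$, so words of
logarithmic length suffice. For a given instance, a \emph{generation} of $p$ is a
call of $f_p$ on its true arguments. The next lemma recovers two features of the
pebble model. Its proof adapts the compression argument by which Dwork, Naor and
Wee~\cite{DNW} extract a pebbling from an oracle computation.

\begin{lemma}\label{lem:coding}
For every coded emulation there is an instance on which all pebbles of level $T$
are generated and the following hold.
\begin{itemize}
\item[(a)] If a node $z$ generates a pebble at step $\theta$, then each predecessor
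of positive level is generated at some step $\theta'<\theta$, within distance
$\theta-\theta'$ of $z$.
\item[(b)] Let $Q$ be a cluster of a given decomposition, and let
$0\le\theta'<\theta\le T'$. At most $2(\theta-\theta')e(Q)$ pebbles of positive
level are used in $Q$ by step $\theta$, but are generated neither in $Q$ by step
$\theta$ nor anywhere by step $\theta'$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose independent uniform values $y_p\in\Sigma$ for the $nT$ pebbles of positive
level. Let $f_p$ return $y_p$ on the values of the predecessors of $p$, and 0 on
all other arguments. Every pebble $p$ of level $T$ is generated, since otherwise we
could change $y_p$ without changing the output.

A \emph{region} is a set $U$ of pairs (node, step) that contains, along with any
pair, all earlier steps of the same node. Its \emph{inflow} $J$ is the number of
triples $(x,x',\tau)$ with $\tau\ge1$, $x'$ adjacent to $x$, $(x,\tau+1)\in U$ and
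$(x',\tau)\notin U$. A pebble $p$ of positive level is \emph{guessed} in $U$ if $U$
contains a generation of a successor of $p$, but no generation of $p$ at an earlier
step.

Suppose that at least $s=2J+1$ pebbles are guessed in $U$, and select $s$ of them.
Record the $J$ symbols that flow into $U$ and the values of the unselected pebbles.
For each selected pebble, record its name and the node and step of an earliest
generation in $U$ of one of its successors.

This record determines all the values $y_p$, because the run inside $U$ can be
replayed step by step. Once the earlier steps have been replayed, the calls of the
current step are known. First read from the arguments of the recorded calls of this
step the values of their selected pebbles. Then answer each call, say of $f_p$, as
follows. If the value of some predecessor of $p$ is still unknown, the call is not
a generation, because the recorded calls are earliest. The answer is then 0.
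Otherwise we can test whether the call is a generation, and answer 0 if it is not.
If it is, the answer $y_p$ is already known: either $p$ is unselected, or $p$ is
guessed and its recorded call is no later than the current step.

There are at most $|\Sigma|^{J+nT-s}L^s$ records. So more than $2J$ pebbles are
guessed in $U$ with probability at most $L^{2J+1}|\Sigma|^{-J-1}\le L^{-3}$.

For (a), take the region of all $(x,\tau)$ such that $\tau\le\theta$ and $x$ is
within distance $\theta-\tau$ of $z$. Its inflow is 0. For (b), take all nodes up
to step $\theta'$ together with the nodes of $Q$ up to step $\theta$. Its inflow is
at most $(\theta-\theta')e(Q)$, and the pebbles counted in (b) are guessed in it.
There are fewer than $2m$ distinct clusters, so we have named at most
$mT'+2m(T')^2<L^3$ regions. A union bound completes the proof.
\end{proof}

Fix such an instance, and let the events be the generations. The proofs of
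Lemmas~\ref{lem:timing} and~\ref{lem:weights} apply unchanged, by (a).
Inequality~\eqref{eq:import} follows from (b), with $\theta=\theta^\star$ and
$\theta'=\max\{0,\theta^\star-\lceil4S(j+a)\rceil\}$. Hence
Lemma~\ref{lem:clusters} holds too.

A chain now consists only of generations $g_0,g_1,\dots$, chosen by means of (a).
Properties (C1) and (C3) remain true. In place of (C2), ages increase along the
chain, the distance between two of its sites is at most the difference of the ages,
and an event of age $x$ is within distance $x$ of $z$.

\begin{theorem}\label{thm:coding}
Let $n$ be even and large. In each of the following cases there is an $n$-vertex
guest of degree at most $4$ for which every coded emulation of at least $C\log n$
steps obeys the stated bound.
\begin{itemize}
\item[(i)] If the host has at most $Bn$ nodes, with $B\ge2$, then
$S\log(BS)=\Omega(\log n)$.
\item[(ii)] If the host is $(\beta n,\alpha)$-decomposable, with $\beta\ge2$, then
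$S^2\log(\beta S)=\Omega(\log n)$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:coding} we have $S\ge1$, so we may assume $B,\beta\le n$. Take
the guest of Section~\ref{sec:tradeoff}, and suppose that the left-hand side is
less than $c\log n$. As before, $K$ is a large constant, and $c$ is then chosen so
small that the quantity $W$ defined below is at most $D/2$.

(i) Let $k=\lceil K\log(BS)\rceil$ and $W=4S(k+a)$. Give weight $4\lambda^k$ to
each generation of age less than $W$. The total is at most
$8\lambda^kBWn\le\eta n/6$. For all but at most $\delta n$ vertices $u$, a random
walk of length $k$ from $u$ ends, with probability at least $1/2$, at a vertex
whose depth-$k$ pebble is not stale. In that case, whatever the starting node $z$,
the generation $g_k$ has age less than $W$ and is close to $(z,u)$. By (C3), the
events close to $(z,u)$ have total weight at least 1. This contradicts
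Lemma~\ref{lem:weights}.

(ii) We replace crossings by generations that take place near the boundary of a
cluster. Let
\[
k_1=\lceil K\log(\beta S)\rceil,\qquad r=\lceil KS\rceil,\qquad k=rk_1,\qquad
W=4S(2k+a),\qquad d=2W/r .
\]
For $K\ge a$ we have $d\le24Sk_1\le24k/K$. Apply Lemma~\ref{lem:clusters}. Since
$\beta Sk\le2k_1^2\,2^{2k_1/K}$, we have $R\lambda^{k_1}\le\delta$ for large $K$.

Call a generation \emph{exposed} if its age is less than $W$ and its site is within
distance $d$ of an endpoint of an edge joining two clusters of the partition. Give
each exposed generation weight $4\lambda^k$. The total weight is at most
\[
16\,\lambda^k(\Delta+1)^{24k/K}R\beta Wn .
\]
As $\beta S\le2^{k/K}$, Equation~\eqref{eq:small} still holds, and the total is at
most $\eta n/6$ for large $K$.

Consider the chain of a random walk of length $2k$ from $(z,u)$, and put
$j_s=k+sk_1$. For $0\le s<r$, call the segment from $g_{j_s}$ to $g_{j_{s+1}}$
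\emph{confined} if its two ends lie in the same cluster. By (C1), this has
probability at most $(P^{j_s}\varphi_s)(u)$, where
\[
\varphi_s=\max_Q P^{k_1}\one_{X_{j_{s+1}}(Q)} .
\]
By (E1), the mean of $\varphi_s$ is at most $\delta+R\lambda^{k_1}\le2\delta$.

Call the walk \emph{bad} if at least $r/2$ segments are confined, or if $w_{2k}$
belongs to the set $Y$ of vertices whose depth-$2k$ pebble is stale. For every $z$,
the walk is bad with probability at most
\[
\frac2r\sum_{s=0}^{r-1}(P^{j_s}\varphi_s)(u)+(P^{2k}\one_Y)(u).
\]
This function of $u$ has mean at most $5\delta$. It is therefore at most $1/2$ for
all but at most $10\delta n=n/8$ vertices $u$.

If the walk is not bad, more than $r/2$ segments are not confined, and together
they last fewer than $W$ steps. One of them lasts at most $d$ steps. Its ends lie
in different clusters and are at distance at most $d$, so they are exposed. Thus
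the chain contains an exposed generation of depth between $k$ and $2k$, and this
generation is close to $(z,u)$. By (C3), for all but at most $n/8$ vertices $u$ and
for every $z$, the events close to $(z,u)$ have total weight at least 1. This
contradicts Lemma~\ref{lem:weights}.
\end{proof}

Choosing $n$ and $\beta$ as in the proof of Theorem~\ref{thm:area}, we obtain the
following.

\begin{corollary}
Even with coded emulations, a universal host with constant slowdown has polynomial
blowup, whether cost is measured by processors, area or volume. An area-universal
host with polylogarithmic blowup has slowdown $\Omega(\sqrt{\log A/\log\log A})$.
\end{corollary}

\section{Conclusions}\label{sec:conclusions}

In the models considered here, no network comes within constant factors of every
network of the same cost. The optimal slowdown is the logarithm of the cost divided
by the logarithm of the blowup. We proved this for every blowup from 2 to $n$ when
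cost is the number of processors, and for every blowup from $\log^{\epsilon}A$ to
$A$ when cost is area. Of the routes to portability discussed in~\cite{BPPSS}, the
one through a single universal machine therefore has an unavoidable price.
Portability within constant factors must come from restricting the computations or
the competing machines, as the network-oblivious framework does.

Some gaps remain. At constant area blowup, the optimal slowdown is located only
between $\log A/\log\log A$ and $\log A$. For volume we have proved only the lower
bound. For coded emulations, we do not know whether the factor $S^2$ in
Theorem~\ref{thm:coding}(ii) can be replaced by $S$. Finally, our hard guests
combine expansion with a long description. It would be interesting to characterize
the classes of guests that do admit a host with constant blowup and constant
slowdown.

\end{document}
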